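\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PTIME}{\mathrm{P}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\BPP}{\mathrm{BPP}}
\newcommand{\EXP}{\mathrm{EXP}}
\newcommand{\NEXP}{\mathrm{NEXP}}
\newcommand{\SAT}{\mathrm{SAT}}
\newcommand{\EXPNP}{\EXP^{\NP}}
\newcommand{\EXPNPq}[1]{\EXP^{\NP[#1]}}
\newcommand{\PNEXP}{\PTIME^{\NEXP}}
\newcommand{\SHEXP}{\mathrm{S}_2^{\mathrm{exp}}}
\newcommand{\binset}{\{0,1\}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Check}{\textsc{Check}}
\newcommand{\Test}{\textsc{Test}}

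\title{The Exact Power of Identifying an Honest Oracle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{selector} for a language $L$ is a probabilistic polynomial-time machine that decides $L$ from two oracles, one of which equals $L$. Hirahara (2015) constructed selectors for $\EXPNP$-complete languages, proved that every language with a selector is in $\SHEXP$, and asked to close the gap. We close it: every language with a selector is in $\EXPNP$.

We also determine what each query of a selector is worth. A selector making $q$ queries can be simulated in exponential time with only $2^{O(q)}$ queries to $\NP$. For every many-one $\EXPNP$-complete language the converse holds as well. Finally, we show that $\NEXP$-complete languages have selectors under a standard circuit lower bound hypothesis, which conditionally answers another question of Hirahara.
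\end{abstract}

\section{Introduction}

Hirahara~\cite{Hir15} introduced \emph{selectors} as a relaxation of the instance checkers of Blum and Kannan~\cite{BK95}. A selector for $L$ receives an input $x$ and two oracles. One oracle is \emph{honest}, meaning that it equals $L$, and the other is arbitrary. Without being told which is which, the selector must output $L(x)$ with high probability in polynomial time.

The notion comes from the problem of removing advice. Trevisan and Vadhan~\cite{TV07} had used instance checkers to eliminate logarithmic advice from probabilistic algorithms. Hirahara showed that a paddable language admits such an elimination relative to every oracle exactly when it has a selector. Thus the complexity of languages with selectors measures how far this method can reach.

His main theorem gives two bounds. Every $\EXPNP$-complete language has a selector, and every language with a selector is in $\SHEXP$, the exponential-time version of symmetric alternation. The two classes are in very different states of knowledge. We now know that $\SHEXP$ requires circuits of size $2^n/n$~\cite{CHR24,Li24}, while it is open whether $\EXPNP$ has polynomial-size circuits. Hirahara asked to close this gap, and asked whether problems complete for promise-$\SHEXP$ or for $\NEXP$ have selectors.

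\subsection{Our Results}

We show that the right bound is $\EXPNP$. Let $\EXPNPq{k}$ denote exponential time with at most $k(n)$ adaptive queries to $\SAT$. A \emph{query bound} is a polynomially bounded function $q(n)\ge1$ computable from $1^n$ in polynomial time.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $q$ be a query bound.
\begin{enumerate}
\item Every language with a selector is in $\EXPNP$. If the selector makes at most $q$ queries, then the language is in $\EXPNPq{O(q4^q)}$.
\item A many-one $\EXPNP$-complete language has a selector making $O(q)$ queries if and only if it is in $\EXPNPq{2^{O(q)}}$.
\end{enumerate}
\end{theorem}

The class $\EXPNP$ in Part~1 is optimal, since its complete languages have selectors. Part~2 strengthens the other half of Hirahara's theorem by giving every many-one complete language a selector whose number of queries is optimal up to a constant factor. For example, those in $\mathrm{E}^{\NP}$ have selectors making $O(n)$ queries.

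\begin{corollary}\label{cor:main}\leavevmode
\begin{enumerate}
\item A language is polynomial-time Turing reducible to a language with a selector if and only if it is in $\EXPNP$.
\item For every $L\notin\EXPNP$, there is an oracle $R$ such that $L\in\PTIME^R/1$ and $L\notin\BPP^R$.
\item A many-one complete problem for promise-$\SHEXP$ has a selector if and only if every problem in promise-$\SHEXP$ is solved by a language in $\EXPNP$. In that case $\EXPNP$ requires circuits of size $2^n/n$.
\item A many-one $\EXPNP$-complete language has a selector making $O(\log n)$ queries if and only if $\EXPNP=\PNEXP$.
\end{enumerate}
\end{corollary}

The main theorem follows from a characterization of a more general model. In a \emph{competing-oracle proof system} (Definition~\ref{def:cop}), the oracle arguing for the correct answer may be any oracle, and need not be $L$ itself.

\begin{theorem}\label{thm:cop}
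For every query bound $q$, a language has a competing-oracle proof system making $O(q)$ queries if and only if it is in $\EXPNPq{2^{O(q)}}$. In particular, logarithmically many queries give exactly $\PNEXP$, and polynomially many give exactly $\EXPNP$.
\end{theorem}

All of the above is unconditional. Our answer to the question about $\NEXP$ needs a hypothesis.

\begin{theorem}\label{thm:nexp}
Suppose that, for some $\beta>0$, some language in $\PNEXP$ has no $\SAT$-oracle circuits of size $2^{m^\beta}$ at all sufficiently large input lengths $m$. Then every $\NEXP$-complete language has a selector, and every many-one $\PNEXP$-complete language has a selector making $O(\log n)$ queries.
\end{theorem}

This hypothesis follows from the usual derandomization assumption that $\mathrm E$ requires $\SAT$-oracle circuits of size $2^{\Omega(m)}$~\cite{KM02}.

\subsubsection*{Our Techniques}

The $\SHEXP$ bound treats a selector as an arbitrary exponential-time predicate of two exponentially long strings. A selector is much more restricted, because each of its runs reads few bits. Its acceptance probability is an inner product of two vectors, one determined by each oracle, and both have squared norm at most $2^q$. Projected gradient ascent solves such a game in $2^{O(q)}$ steps, and each step is an $\NP$ optimization problem. Finding even one optimizer could take exponentially many $\NP$ queries, so we never find one. We compute only the lexicographically best sequence of rounded objective values.

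For the converse, each oracle supplies encodings of all prefixes of a claimed sequence of $\NP$ answers. A noise-tolerant binary search locates a disagreement, and PCPs of proximity settle it with a constant number of queries.

\subsection{Comparison with Prior Work}

To our knowledge, $\SHEXP$ has remained the best upper bound for selectors since~\cite{Hir15}. General simulations of symmetric alternation use randomness~\cite{Cai07} or approximate counting~\cite{HV26}, and so do not give $\EXPNP$.

The work closest to our upper bound is in game theory. Zhang, Farina, and Sandholm~\cite{ZFS23} proved that the correlated value of an explicitly given zero-sum game between two teams is $\PTIME^{\NP}$-complete. An oracle behaves like a team whose members cannot communicate, so their membership result, applied to an exponentially large game, offers another route to the first sentence of Theorem~\ref{thm:main}. The idea of solving a bilinear game with an $\NP$ oracle is therefore not ours. Our contributions are its application to selectors, a number of $\NP$ queries that does not depend on the size of the game, and the matching construction.

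Feigenbaum, Koller, and Shor~\cite{FKS95} had earlier simulated $\EXPNP$ by games with imperfect recall. Chen, McCauley, and Singh~\cite{CMS16} related rational proofs with several cooperating provers to bounded-query classes. Ren and Williams~\cite{RW26} recently combined PCPs with $\PTIME^{\NP}$ computations of bounded adaptivity to prove circuit lower bounds. The cost of searching for witnesses, which they also have to track, is the reason for the hypothesis in Theorem~\ref{thm:nexp}.

Several tools are borrowed. The upper bound uses a factorization familiar from communication complexity~\cite{LS09}, the analysis of gradient methods in~\cite{Zin03}, a Frank--Wolfe-type exchange step~\cite{FW56}, and Krentel's lexicographic optimization~\cite{Kre88}. Our protocol keeps Hirahara's plan of comparing two claimed optima and verifying the larger. Its search is a variant of that of Feige, Raghavan, Peleg, and Upfal~\cite{FRPU94}, used as in Nisan's protocol for comparing integers~\cite{Nis93}. Theorem~\ref{thm:nexp} uses nonadaptive witness search~\cite{BCGL92}, derandomized as in~\cite{KM02}.

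\subsubsection*{Organization}

Section~\ref{sec:def} contains the definitions and two basic lemmas. Section~\ref{sec:upper} proves the upper bound. Section~\ref{sec:lower} gives the matching protocol and completes the proofs of the unconditional results. Section~\ref{sec:nexp} treats $\NEXP$, and Section~\ref{sec:end} lists open problems.

\subsection*{Preliminaries and Notations}

Exponential means $2^{\poly(n)}$, where $n$ is the input length. Reductions run in polynomial time. Every oracle query returns one bit, and time and query bounds hold for every sequence of answers. Distances between strings are relative Hamming distances. A promise problem is a pair $\Pi=(\Pi_0,\Pi_1)$ of disjoint sets, and a language \emph{solves} it if it contains $\Pi_1$ and avoids $\Pi_0$. A language is regarded both as a promise problem and as a Boolean function.

\section{Definitions and Basic Properties}\label{sec:def}

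\begin{definition}[Selector~\cite{Hir15}]
A \emph{selector} for $L$ is a probabilistic polynomial-time oracle machine $S$ such that $\Pr[S^{A_0,A_1}(x)=L(x)]\ge2/3$ for every $x$ whenever $L\in\{A_0,A_1\}$. For a promise problem $\Pi$, we require output $b$ with probability at least $2/3$ on every $x\in\Pi_b$ whenever $A_0$ or $A_1$ solves $\Pi$.
\end{definition}

\begin{definition}[Competing-Oracle Proof System]\label{def:cop}
A \emph{competing-oracle proof system} for $\Pi$ with advantage $\varepsilon(n)$ is a probabilistic polynomial-time oracle machine $S$ with the following property. For every $b\in\binset$ and $x\in\Pi_b$, there is an oracle $H$ such that
\[
A_b=H\quad\Longrightarrow\quad\Pr[S^{A_0,A_1}(x)=b]\ge\tfrac12+\varepsilon(|x|)
\]
for every $A_{1-b}$. We call such an $H$ \emph{winning} for $x$. Unless stated otherwise, $\varepsilon=1/6$.
\end{definition}

Every selector is a competing-oracle proof system, since any honest oracle is winning. The converse holds when winning oracles can be computed from $L$.

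\begin{lemma}\label{lem:toselector}
Let $S$ be a competing-oracle proof system for $L$ making $q$ queries, and let $H_x$ be winning for $x$. If $\{(x,z)\mid z\in H_x\}$ is many-one reducible to $L$, then $L$ has a selector making $q+2$ queries.
\end{lemma}

\begin{proof}
Let $\rho$ be the reduction. Ask both oracles about $x$, and output their answer if they agree. Otherwise rename them so that $A_i(x)=i$. Then $A_{L(x)}=L$. Run $S(x)$, answering a query $z$ to oracle $i$ by $A_i(\rho(x,z))$. The simulated oracle number $L(x)$ is $H_x$.
\end{proof}

We also need the standard census argument~\cite{Hem89,BH91}.

\begin{lemma}\label{lem:census}
The following are equivalent: (a) $L\in\PNEXP$; (b) $L\in\EXPNPq{\poly}$; (c) $L$ is decidable in exponential time with a constant number of rounds of nonadaptive $\SAT$ queries.
\end{lemma}

\begin{proof}
A $\NEXP$ query can be written as one exponentially long $\SAT$ query, so (a) implies (b). A machine as in (b) has an exponentially large tree of possible queries. Asking all of them at once gives (c).

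Assume (c). Given the correct numbers of satisfiable queries in the first $i-1$ rounds, a nondeterministic machine can recover all answers in those rounds. In each round, it guesses that many queries together with satisfying assignments. It can then verify that at least $t$ queries of round $i$ are satisfiable. These numbers have polynomially many bits, so binary search with a $\NEXP$ oracle finds them one round at a time. One further query gives the output.
\end{proof}

\section{Upper Bound}\label{sec:upper}

In this section we prove the following theorem. Taking $e=3$ gives Part~1 of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:upper}
Let $q$ and $e$ be query bounds. If $\Pi$ has a competing-oracle proof system with $q$ queries and advantage $\varepsilon=2^{-e}$, then $\Pi$ is solved by a language in $\EXPNPq{O((q+e)4^{q+e})}$.
\end{theorem}

\subsection*{Proof Sketch}

We maintain a mixture $\bar u$ of oracles arguing for the answer $1$. If some opposing oracle holds $\bar u$ to an acceptance probability of at most $1/2$, we move $\bar u$ in the direction that improves it against this opponent, and then project back to a mixture. When the answer is $1$, each such step brings $\bar u$ closer to a winning oracle, so opponents soon cease to exist. When the answer is $0$, an opponent always exists. The $\NP$ oracle guesses the entire history of this process, and we learn only a short record of it.

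\subsection*{Writing the Game as an Inner Product}

Fix an input $x$, and let $p=\poly(n)$ bound the running time of the verifier $S$. We may assume that $S$ tosses exactly $p$ coins and makes exactly $q$ queries. An oracle is identified with its exponentially long restriction to strings of length at most $p$.

Let $\Omega=\binset^p\times\binset^q$. A pair $(r,a)\in\Omega$ determines a run of $S(x)$, in which the coins are $r$ and the $j$th query is answered by $a_j$. For oracles $A$ and $B$, define $u_A,v_B\in\binset^\Omega$ as follows:
\begin{itemize}
\item $u_A(r,a)=1$ if and only if all answers of oracle $1$ in this run agree with $A$.
\item $v_B(r,a)=1$ if and only if all answers of oracle $0$ in this run agree with $B$ and the run outputs $1$.
\end{itemize}
Equip $\mathbb R^\Omega$ with the inner product $\ip fg=2^{-p}\sum_{\omega\in\Omega}f(\omega)g(\omega)$ and its norm. For each $r$, exactly one $a$ agrees with both oracles. Hence
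\begin{equation}\label{eq:ip}
\Pr[S^{B,A}(x)=1]=\ip{u_A}{v_B}.
\end{equation}
Put $Q=2^q$. Every vector with entries in $[-1,1]$ has squared norm at most $Q$. We use the parameters
\[
\gamma=\frac{\varepsilon}{Q},\qquad
\eta=\frac{\varepsilon^2}{Q},\qquad
K=\frac{4Q}{\eta},\qquad
\tau=\frac{\eta}{4K},\qquad
T=\frac{2Q}{\eta}+2 .
\]
Both $K$ and $T$ are integers of size $O(4^{q+e})$.

\subsection*{Projecting onto Mixtures}

A \emph{mixture} is a vector $\bar u=\frac1K\sum_{i=1}^Ku_i$, where each $u_i$ is $u_A$ for some oracle $A$. It is described by listing these $K$ oracles.

\begin{lemma}\label{lem:proj}
Let $w\in\mathbb R^\Omega$, and let $\bar u$ minimize $\lfloor\|w-\bar u\|^2/\tau\rfloor$ among all mixtures. Then, for every oracle $A$,
\[
\|\bar u-u_A\|^2\le\|w-u_A\|^2+\eta/2 .
\]
\end{lemma}

\begin{proof}
Replacing $u_i$ by $u_A$ gives the mixture $\bar u+(u_A-u_i)/K$. By minimality, its squared distance from $w$ is at least $\|w-\bar u\|^2-\tau$. Expanding the square gives
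\[
\frac2K\ip{w-\bar u}{u_A-u_i}\le\tau+\frac{\|u_A-u_i\|^2}{K^2}\le\tau+\frac Q{K^2}.
\]
Summing over $i$, we get $2\ip{w-\bar u}{u_A-\bar u}\le K\tau+Q/K=\eta/2$. Therefore
\[
\|w-u_A\|^2=\|w-\bar u\|^2-2\ip{w-\bar u}{u_A-\bar u}+\|u_A-\bar u\|^2\ge\|u_A-\bar u\|^2-\eta/2.\qedhere
\]
\end{proof}

\subsection*{Finding the Least Record}

A \emph{history} is an arbitrary sequence $(\bar u_1,B_1,\dots,\bar u_T,B_T)$ of mixtures and oracles. Given a history, set $w_1=0$ and $w_{t+1}=\bar u_t+\gamma v_{B_t}$, and define
\[
d_t=\left\lfloor\frac{\|w_t-\bar u_t\|^2}{\tau}\right\rfloor,\qquad
c_t=\begin{cases}0&\text{if }\ip{\bar u_t}{v_{B_t}}\le1/2,\\1&\text{otherwise.}\end{cases}
\]
The entries of $w_t-\bar u_t$ lie in $[-2,2]$, so $d_t\le4Q/\tau=64Q^4/\varepsilon^4$. Write each $d_t$ in binary with exactly $\ell=4(q+e)+7$ bits, most significant bit first. The \emph{record} of the history is the string $d_1c_1\cdots d_Tc_T$.

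A history has an exponentially long description, and its record can be computed exactly in exponential time. Whether some record begins with a given string is therefore a $\SAT$ query of exponential length. Our algorithm finds the lexicographically least record by prefix search, using
\[
T(\ell+1)=O\bigl((q+e)4^{q+e}\bigr)
\]
queries. It accepts if and only if $c_t=1$ for some $t$ in this record.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
It remains to prove correctness. Fix a history with the least record. Changing $\bar u_t$ affects neither $w_t$ nor any field before $d_t$. Changing $B_t$ affects no field before $c_t$. Hence $\bar u_t$ minimizes $d_t$ given $w_t$, and $B_t$ minimizes $c_t$ given $\bar u_t$.

Suppose that $x\in\Pi_0$, and let $B$ be winning. By~\eqref{eq:ip} and linearity, $\ip{\bar u_t}{v_B}\le1/2-\varepsilon$ for every $t$. So every $c_t$ is $0$, and the algorithm rejects.

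Suppose that $x\in\Pi_1$, let $A$ be winning, and put $D_t=\|\bar u_t-u_A\|^2$. Assume for a contradiction that every $c_t$ is $0$. Then $\ip{u_A-\bar u_t}{v_{B_t}}\ge\varepsilon$, and so
\[
\|w_{t+1}-u_A\|^2
=D_t-2\gamma\ip{u_A-\bar u_t}{v_{B_t}}+\gamma^2\|v_{B_t}\|^2
\le D_t-2\gamma\varepsilon+\gamma^2Q
=D_t-\eta .
\]
Lemma~\ref{lem:proj} gives $D_{t+1}\le D_t-\eta/2$ for all $t<T$. Since $D_1\le Q$, we obtain $D_T\le Q-(T-1)\eta/2<0$, which is impossible. Thus the algorithm accepts.
\end{proof}

\begin{remark}
A success probability above $1/2$ is at least $1/2+2^{-p}$. Hence even a selector with unbounded error can only decide a language in $\EXPNP$.
\end{remark}

\section{Selectors with Optimal Query Complexity}\label{sec:lower}

We now prove the converse, together with a description of the winning oracles.

\begin{theorem}\label{thm:lower}
Let $q$ be a query bound and $L\in\EXPNPq{2^q}$. Then $L$ has a competing-oracle proof system making $O(q)$ queries. Moreover, there are a string $s^*=s^*(x)$, computable in exponential time with $2^q$ queries to $\SAT$, and a predicate $G(x,s,H)$ on exponentially long tables $H$, computable in exponential time, such that:
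\begin{enumerate}
\item some $H$ satisfies $G(x,s^*,H)$, and
\item every such $H$, regarded as an oracle, is winning for $x$.
\end{enumerate}
\end{theorem}

\subsection*{Proof Sketch}

The string $s^*$ lists the true answers to the $\SAT$ queries. It is the largest member of a set whose members can be verified nondeterministically. We search for a position $j$ such that the two oracles' encoded prefixes agree at $j-1$ and disagree at $j$. Each oracle then proves that its two prefixes come from a member of the set, and the one whose $j$th bit is $1$ wins. We never need the other prefixes of the dishonest oracle to be consistent with these two. This is what allows each step to use a constant number of queries.

We use the following form of the PCP theorem. Every string is considered to be at distance $1$ from the empty set.

\begin{lemma}[PCPs of Proximity~\cite{BGHSV05,Mie09}]\label{lem:pcpp}
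Let $R$ be an $\NP$ language of pairs $(z,y)$, and let $\theta,\alpha>0$ be constants. There is a verifier that receives $z$ and $|y|$, runs in time $\poly(|z|,\log|y|)$, and makes $O(1)$ queries to $y$ and to a proof $\pi$, with the following properties.
\begin{enumerate}
\item If $(z,y)\in R$, then some $\pi$ is accepted with probability $1$.
\item If $y$ is at distance more than $\theta$ from $\{y'\in\binset^{|y|}\mid(z,y')\in R\}$, then every $\pi$ is accepted with probability at most $\alpha$.
\end{enumerate}
\end{lemma}

\subsection*{Encoding the Prefixes}

Put $d=q+1$ and $k=2^d$. Let $M$ decide $L$ in exponential time, and add dummy queries so that it always makes exactly $k-1$ queries. Let $W_x$ consist of those $s\in\binset^k$ such that, when $M(x)$ is run with the answers $s_1,\dots,s_{k-1}$, every query answered by $1$ is satisfiable and the output is $s_k$.

Let $s^*\in W_x$ consist of the true answers followed by $L(x)$. If $s\in W_x$ agrees with $s^*$ before position $j$, then
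\begin{equation}\label{eq:max}
s_j\le s^*_j,\quad\text{with equality if }j=k .
\end{equation}
Indeed, for $j<k$ the two runs make the same $j$th query, and for $j=k$ they have the same output.

Let $N=2^{\poly(n)}$ be a power of two that is at least $4k^2$ and at least the time bound of $M$. Let $E\colon\binset^k\to\binset^N$ be a linear code of distance at least $1/4$, computable in time $\poly(N)$. For example, concatenate the Reed--Solomon code of degree less than $k$ over the field of $2k$ elements with the Hadamard code, and repeat the result up to length $N$. Write
\[
C_j(s)=E(s_1\cdots s_j0^{k-j}).
\]
Thus $C_0(s)=0^N$. For $1\le j\le k$ and $b\in\binset$, define
\[
R_{x,j,b}=\{\,C_{j-1}(s)\,C_j(s)\mid s\in W_x,\ s_j=b\,\}\subseteq\binset^{2N}.
\]
The language of pairs $((x,j,b),y)$ with $y\in R_{x,j,b}$ is in $\NP$, because $s$ and the required satisfying assignments can be guessed and checked in time $\poly(N)$. Fix $\delta=1/32$ and $\alpha=1/100$, and let $V$ be the verifier of Lemma~\ref{lem:pcpp} for this language with $\theta=\delta/2$. It runs in time $\poly(n)$.

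For each $1\le j\le k$, oracle $i$ supplies a string $Y^i_j\in\binset^N$, a bit $b^i_j$, and a proof $\pi^i_j$. All of their bits have addresses of polynomial length. The verifier itself sets $Y^i_0=0^N$, and it overrides the last bit by setting $b^i_k=i$.

Let $G(x,s,H)$ say that, for every $j$, the table $H$ has $Y_j=C_j(s)$ and $b_j=s_j$, and that $V(x,j,s_j)$ accepts $C_{j-1}(s)C_j(s)$ with proof $\pi_j$ with probability $1$. This can be checked in exponential time by enumerating the coins of $V$. Since $s^*\in W_x$, some $H$ satisfies $G(x,s^*,H)$.

\subsection*{Searching with Noise}

The next lemma adapts the backtracking search of~\cite{FRPU94}. We include a proof because our labels need not be monotone.

\begin{lemma}\label{lem:search}
Let $\lambda\colon\{0,\dots,2^d\}\to\binset$ satisfy $\lambda(0)=0$ and $\lambda(2^d)=1$, where $d\ge1$. Suppose that each call of a procedure on $j$ returns $\lambda(j)$ with probability at least $1-\alpha$, conditioned on any past. Then an algorithm making at most $6d$ calls and running in time $\poly(d)$ finds, with probability at least $1-12\alpha$, an index $j$ with $\lambda(j-1)=0$ and $\lambda(j)=1$.
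\end{lemma}

\begin{proof}
Consider the tree with root $[0,2^d]$ in which an interval of length more than $1$ has its two halves as children. An interval of length $1$ has a single child, which is a copy of itself. Call a node $[a,b]$ \emph{good} if $(\lambda(a),\lambda(b))=(0,1)$, and \emph{bad} otherwise.

Walk for $2d$ steps from the root. At $[a,b]$, call the procedure on $a$ and $b$. If the result is not $(0,1)$, move to the parent, or stay if at the root. Otherwise move to a child. If there are two children, call the procedure on the midpoint $c$, and choose $[a,c]$ on answer $1$ and $[c,b]$ on answer $0$. At the end, output the right endpoint of the current interval.

Let $h$ be the number of good nodes minus the number of bad nodes on the path from the root to the current node, not counting the root. A step with no wrong answer either appends a good node or removes a bad one, so it increases $h$ by $1$. Any other step decreases $h$ by at most $1$.

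The expected number of steps with a wrong answer is at most $6d\alpha$. By Markov's inequality, with probability at least $1-12\alpha$ there are at most $d/2$ of them, and then $h\ge d$ at the end. Only $d-1$ of the counted nodes can have length more than $1$. So the path contains a good interval of length $1$, and the final node is this interval or a copy of it.
\end{proof}

\subsection*{Identifying the Winner}

The verifier uses two subroutines, each making $O(1)$ queries.
\begin{description}
\item[$\Check(j)$.] For $i=0,1$, run $V(x,j,b^i_j)$ on $Y^i_{j-1}Y^i_j$ with proof $\pi^i_j$. If it rejects, halt the whole protocol with output $1-i$.
\item[$\Test(j)$.] If $j=0$, return $0$. Otherwise run $\Check(j)$, and then compare $Y^0_j$ with $Y^1_j$ at a constant number of random positions. Return $1$ if they differ at more than $1/8$ of these positions, and return $0$ otherwise.
\end{description}
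We take enough samples to distinguish distance at most $\delta$ from distance at least $1/4-\delta$ with error at most $\alpha$. The protocol is as follows.
\begin{enumerate}
\item Run $\Check(k)$.
\item Run the search of Lemma~\ref{lem:search} with the procedure $\Test$, obtaining $j\ge1$.
\item Run $\Check(j)$. If exactly one $i$ has $b^i_j=1$, output this $i$. Otherwise output $0$.
\end{enumerate}
It takes polynomial time and makes $O(d)=O(q)$ queries.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose that oracle number $L(x)$ satisfies $G(x,s^*,\cdot)$. Since $s^*_k=L(x)$, overriding its last bit changes nothing. This oracle is never rejected, so a halt inside $\Check$ always gives the correct output.

Let $Y_j$ and $b_j$ denote the data of the other oracle. Call $j\ge1$ \emph{plausible} if there is $s\in W_x$ with $s_j=b_j$ such that $Y_{j-1}$ and $Y_j$ are within distance $\delta$ of $C_{j-1}(s)$ and $C_j(s)$, respectively. If $j$ is not plausible, then $Y_{j-1}Y_j$ is at distance more than $\delta/2$ from $R_{x,j,b_j}$. In that case $\Check(j)$ halts with probability at least $1-\alpha$.

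Define $\lambda(j)=0$ if $Y_j$ is within distance $\delta$ of $C_j(s^*)$, and $\lambda(j)=1$ otherwise. Then $\lambda(0)=0$.

\begin{claim}\label{claim:test}
A call of $\Test(j)$ returns $1-\lambda(j)$ with probability at most $\alpha$.
\end{claim}

This is clear for $j=0$. If $j$ is not plausible, the call returns at all with probability at most $\alpha$. If $j$ is plausible, then $Y_j$ is within distance $\delta$ of a codeword. Its distance from $C_j(s^*)$ is therefore at most $\delta$ or at least $1/4-\delta$, and sampling distinguishes these cases. This proves the claim.

If $k$ is not plausible, Step~1 gives the correct output with probability at least $1-\alpha$. So assume that $k$ is plausible, with witness $s$. Since $s_k=b_k=1-L(x)$, we have $s\ne s^*$, and hence $\lambda(k)=1$.

For the analysis, imagine that a call of $\Test(j)$ that would halt returns $\lambda(j)$ instead, and that the protocol continues. This cannot decrease the error probability. By Claim~\ref{claim:test} and Lemma~\ref{lem:search}, except with probability $12\alpha$, Step~2 finds $j$ with $\lambda(j-1)=0$ and $\lambda(j)=1$.

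If this $j$ is not plausible, Step~3 gives the correct output with probability at least $1-\alpha$. Otherwise let $s$ witness that it is plausible. The codewords $C_{j-1}(s)$ and $C_{j-1}(s^*)$ are both within distance $\delta$ of $Y_{j-1}$, so they are equal. Thus $s$ and $s^*$ agree before position $j$. Since $\lambda(j)=1$, we have $C_j(s)\ne C_j(s^*)$, and so $s_j\ne s^*_j$. Now~\eqref{eq:max} forces $b_j=s_j=0$ and $s^*_j=1$, and Step~3 outputs $L(x)$.

The total error is at most $13\alpha<1/3$.
\end{proof}

\subsection*{Proofs of the Main Theorem and Its Consequences}

Theorem~\ref{thm:cop} follows from Theorems~\ref{thm:upper} and~\ref{thm:lower} and Lemma~\ref{lem:census}.

\begin{proof}[Proof of Part 2 of Theorem~\ref{thm:main}]
The ``only if'' direction is Part~1. For the converse, let $L\in\EXPNPq{2^{O(q)}}$ be many-one $\EXPNP$-complete, and apply Theorem~\ref{thm:lower}. Let $H_x$ be the lexicographically first table satisfying $G(x,s^*,\cdot)$. Prefix search computes it in exponential time with a $\SAT$ oracle. Hence $\{(x,z)\mid z\in H_x\}$ is in $\EXPNP$ and is many-one reducible to $L$. Lemma~\ref{lem:toselector} gives the selector.
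\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Part~1 holds because $\EXPNP$ is closed under polynomial-time Turing reductions and has a complete language with a selector.

For Part~2, the language $L$ has no selector by Theorem~\ref{thm:main}. Hirahara~\cite[Section~2]{Hir15} proved that every language without a selector is in $\PTIME^R/1\setminus\BPP^R$ for some $R$.

For Part~3, let $\Pi$ be the complete problem. If it has a selector, then Theorem~\ref{thm:upper} solves $\Pi$, and hence every problem reducible to it, in $\EXPNP$. Conversely, suppose that $\Pi$ is solved in $\EXPNP$, and let $L$ be a many-one $\EXPNP$-complete language. Then $\Pi$ reduces to $L$. Since $\EXPNP\subseteq\SHEXP$, the language $L$ also reduces to $\Pi$, by a reduction whose outputs all satisfy the promise. The second reduction turns any oracle solving $\Pi$ into an honest oracle for $L$. Composing both reductions with a selector for $L$ gives a selector for $\Pi$. The circuit lower bound is Li's theorem that $\mathrm S_2\mathrm E\subseteq\SHEXP$ contains a language without circuits of size $2^n/n$~\cite{Li24}.

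Part~4 is Part~2 of Theorem~\ref{thm:main} with $q=\Theta(\log n)$, combined with Lemma~\ref{lem:census}.
\end{proof}

\section{Selector for $\NEXP$-complete Languages}\label{sec:nexp}

To apply Lemma~\ref{lem:toselector} to a $\PNEXP$-complete language, we must find a winning table without exponentially many rounds of adaptive queries. We use two known results.

\begin{lemma}[Isolation~\cite{VV86}]\label{lem:vv}
Let $\mathcal H\subseteq\binset^J$ be nonempty, and choose $J+1$ independent, uniformly random affine equations over $\mathbb F_2$ in $J$ variables. With probability at least $1/8$, some initial segment of the equations has exactly one solution in $\mathcal H$.
\end{lemma}

\begin{lemma}[Relativized Hardness versus Randomness~\cite{NW94,BFNW93,KM02}]\label{lem:prg}
There are a constant $c$ and a deterministic algorithm with the following property. Given the truth table of $f\colon\binset^m\to\binset$ and an integer $2\le\sigma\le2^m$, it outputs a list of $\sigma$-bit strings in time $2^{\poly(m)}$. If $f$ has no $\SAT$-oracle circuit of size $(m\sigma)^c$, then every $\SAT$-oracle circuit of size at most $\sigma$ that accepts at least $1/8$ of all $\sigma$-bit strings accepts a string on the list.
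\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:nexp}]
Let $F\in\PNEXP$ be the hard language, and let $L$ be many-one $\PNEXP$-complete. By Lemma~\ref{lem:census}, Theorem~\ref{thm:lower} applies to $L$ with $q=O(\log n)$. Let $\mathcal H\subseteq\binset^J$ be the nonempty set of tables satisfying $G(x,s^*,\cdot)$, where $J$ is exponential in $n$.

Whether a given system of equations isolates a member of $\mathcal H$, in the sense of Lemma~\ref{lem:vv}, is decided by a $\SAT$-oracle circuit. Its size and its number of inputs are at most some $\sigma=2^{\poly(n)}$, and we pad the input to $\sigma$ bits. Choose $m=\poly(n)$ so large that $F$ is hard at length $m$, that $\sigma\le2^m$, and that $2^{m^\beta}\ge(m\sigma)^c$.

We compute a member $H_x$ of $\mathcal H$ in exponential time with two rounds of nonadaptive $\SAT$ queries.
\begin{enumerate}
\item Compute $s^*$ and the truth table of $F$ at length $m$. Each is obtained from computations making polynomially many $\SAT$ queries, so one round containing all their query trees suffices. Then run the algorithm of Lemma~\ref{lem:prg} to obtain a list of systems of equations.
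\item For every listed system, every initial segment of it, and every position $z$, ask whether some $H\in\mathcal H$ satisfies the segment and has a $1$ at position $z$. For each segment, the answers form a candidate table. Let $H_x$ be the first candidate satisfying $G(x,s^*,\cdot)$.
\end{enumerate}
By Lemmas~\ref{lem:vv} and~\ref{lem:prg}, some segment has exactly one solution in $\mathcal H$. Its candidate is that solution, so $H_x$ is well defined.

By Lemma~\ref{lem:census}, the language $\{(x,z)\mid z\in H_x\}$ is in $\PNEXP$, and so it is many-one reducible to $L$. Lemma~\ref{lem:toselector} gives a selector for $L$ making $O(\log n)$ queries.

Finally, such an $L$ exists, namely the bounded halting problem for machines with a fixed $\NEXP$-complete oracle. Every $\NEXP$-complete language is polynomial-time Turing equivalent to it, and having a selector is preserved under this equivalence~\cite[Section~2]{Hir15}.
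\end{proof}

\section{Concluding Remarks}\label{sec:end}

Three questions remain open.
\begin{itemize}
\item Can the hypothesis of Theorem~\ref{thm:nexp} be removed? The conclusion for $\NEXP$ also holds if $\NEXP=\EXP$, since $\EXP$-complete languages have instance checkers~\cite{BFL91}. We do not know how to handle the intermediate cases.
\item Hirahara proved that $\PTIME^{\NP}$-complete languages have nonadaptive deterministic selectors, and that all languages with such selectors are in $\mathrm S_2^{\mathrm p}$. Our method does not close this gap, because the vectors of Section~\ref{sec:upper} have exponential dimension. What is the right bound there?
\item Theorem~\ref{thm:cop} determines the number of queries up to a constant factor. What is the best base of the exponential in Theorem~\ref{thm:upper}?
\end{itemize}

\begin{thebibliography}{99}\small

\bibitem{BFL91} L.~Babai, L.~Fortnow, and C.~Lund. Non-deterministic exponential time has two-prover interactive protocols. \emph{Computational Complexity} 1, 1991.

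\bibitem{BFNW93} L.~Babai, L.~Fortnow, N.~Nisan, and A.~Wigderson. BPP has subexponential time simulations unless EXPTIME has publishable proofs. \emph{Computational Complexity} 3, 1993.

\bibitem{BCGL92} S.~Ben-David, B.~Chor, O.~Goldreich, and M.~Luby. On the theory of average case complexity. \emph{J. Comput. Syst. Sci.} 44, 1992.

\bibitem{BGHSV05} E.~Ben-Sasson, O.~Goldreich, P.~Harsha, M.~Sudan, and S.~Vadhan. Short PCPs verifiable in polylogarithmic time. \emph{CCC}, 2005.

\bibitem{BK95} M.~Blum and S.~Kannan. Designing programs that check their work. \emph{J. ACM} 42, 1995.

\bibitem{BH91} S.~Buss and L.~Hay. On truth-table reducibility to SAT. \emph{Information and Computation} 91, 1991.

\bibitem{Cai07} J.-Y.~Cai. $\mathrm S_2^{\mathrm p}\subseteq\mathrm{ZPP}^{\NP}$. \emph{J. Comput. Syst. Sci.} 73, 2007.

\bibitem{CMS16} J.~Chen, S.~McCauley, and S.~Singh. Rational proofs with multiple provers. \emph{ITCS}, 2016.

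\bibitem{CHR24} L.~Chen, S.~Hirahara, and H.~Ren. Symmetric exponential time requires near-maximum circuit size. \emph{STOC}, 2024.

\bibitem{FRPU94} U.~Feige, P.~Raghavan, D.~Peleg, and E.~Upfal. Computing with noisy information. \emph{SIAM J. Comput.} 23, 1994.

\bibitem{FKS95} J.~Feigenbaum, D.~Koller, and P.~Shor. A game-theoretic classification of interactive complexity classes. \emph{Structure in Complexity Theory}, 1995.

\bibitem{FW56} M.~Frank and P.~Wolfe. An algorithm for quadratic programming. \emph{Naval Research Logistics Quarterly} 3, 1956.

\bibitem{Hem89} L.~Hemachandra. The strong exponential hierarchy collapses. \emph{J. Comput. Syst. Sci.} 39, 1989.

\bibitem{Hir15} S.~Hirahara. Identifying an honest $\EXPNP$ oracle among many. \emph{CCC}, 2015. arXiv:1502.07258.

\bibitem{HV26} E.~A.~Hirsch and I.~Volkovich. The ultimate Karp--Lipton collapse. arXiv:2611.16096, 2026.

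\bibitem{KM02} A.~Klivans and D.~van Melkebeek. Graph nonisomorphism has subexponential size proofs unless the polynomial-time hierarchy collapses. \emph{SIAM J. Comput.} 31, 2002.

\bibitem{Kre88} M.~Krentel. The complexity of optimization problems. \emph{J. Comput. Syst. Sci.} 36, 1988.

\bibitem{Li24} Z.~Li. Symmetric exponential time requires near-maximum circuit size: simplified, truly uniform. \emph{STOC}, 2024.

\bibitem{LS09} N.~Linial and A.~Shraibman. Lower bounds in communication complexity based on factorization norms. \emph{Random Structures \& Algorithms} 34, 2009.

\bibitem{Mie09} T.~Mie. Short PCPPs verifiable in polylogarithmic time with $O(1)$ queries. \emph{Ann. Math. Artif. Intell.} 56, 2009.

\bibitem{Nis93} N.~Nisan. The communication complexity of threshold gates. In \emph{Combinatorics, Paul Erd\H{o}s is Eighty}, 1993.

\bibitem{NW94} N.~Nisan and A.~Wigderson. Hardness vs randomness. \emph{J. Comput. Syst. Sci.} 49, 1994.

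\bibitem{RW26} H.~Ren and R.~Williams. Near-maximum circuit lower bounds for exponential time with Merlin-Arthur queries. arXiv:2607.09963, 2026.

\bibitem{TV07} L.~Trevisan and S.~Vadhan. Pseudorandomness and average-case complexity via uniform reductions. \emph{Computational Complexity} 16, 2007.

\bibitem{VV86} L.~Valiant and V.~Vazirani. NP is as easy as detecting unique solutions. \emph{Theoret. Comput. Sci.} 47, 1986.

\bibitem{ZFS23} B.~H.~Zhang, G.~Farina, and T.~Sandholm. Team belief DAG: generalizing the sequence form to team games for fast computation of correlated team max-min equilibria via regret minimization. \emph{ICML}, 2023. arXiv:2202.00789.

\bibitem{Zin03} M.~Zinkevich. Online convex programming and generalized infinitesimal gradient ascent. \emph{ICML}, 2003.

\end{thebibliography}

\end{document}
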